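\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\fr}{f_{\mathrm{ref}}}
\newcommand{\MF}{\mathrm{MF}}
\title{Range of Validity of the Sharp Cut-off Equation of the Hierarchical
Reference Theory of Liquids and of the Non Perturbative Renormalization Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The sharp cut-off equation of the Hierarchical Reference Theory is usually
regarded as exact. I examine this claim without approximation for fluids with a
local reference functional, such as the lattice gas. As long as the retained part
of the potential lies below the threshold of mean-field instability, the direct
correlation function is given by a convergent series, its modified form is
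continuous across the cut-off, and the equation holds in the thermodynamic limit.
This covers the whole flow above the mean-field critical temperature, for cut-off
surfaces of any shape. The threshold cannot be improved. At any lower temperature
the equation is false for a Yukawa lattice gas of long enough range with a
cylindrical cut-off, where it misses nearly all of the Maxwell construction.
\end{abstract}
\textbf{key-words:} theory of liquids; hierarchical reference theory;
non-perturbative renormalization group; sharp cut-off; infra-red bound.

\tableofcontents

\section{Introduction\label{intro}}

The Hierarchical Reference Theory (HRT) of Parola and Reatto \cite{PR84,PR95}
brought Wilson's renormalization group (RG) \cite{Wilson} into the theory of
liquids. The Fourier components of the attractive potential are switched on one
shell at a time, and the free energy evolves from its mean-field value to the
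exact one. With approximate closures, the method has been applied to continuum,
lattice and quantum fluids \cite{PR12}.

Field theorists reached similar equations by another road, which leads from Wegner
and Houghton \cite{WH} to the non perturbative RG of Wetterich \cite{Wett} and
Morris \cite{Morris}. Caillol \cite{C06,C11} identified the two theories by means
of a Hubbard--Stratonovich transform. In \cite{C11} he derived the flow for a
smooth infra-red cut-off of the potential and, letting the cut-off become sharp,
recovered the HRT equation
\begin{equation}\label{HRT}
\partial_k f_k=\frac{v_d\,k^{d-1}}{2}\,
\ln\Bigl(1-\frac{\wt w(k)}{\wt{\mathcal C}_k(k)}\Bigr).
\end{equation}
Here $f_k$ and $\mathcal C_k$ are the modified free energy density and direct
correlation function at scale $k$, $w$ is minus the dimensionless potential, and
$(2\pi)^dv_d$ is the area of the unit sphere. Later work has removed the need for
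a repulsive reference \cite{Yokota} and has put smooth flows on a rigorous footing
\cite{Ziebell,BBD}.

I know of no proof of equation~\eqref{HRT}. Its derivation requires
$\wt{\mathcal C}_k(q)$ to be continuous across the shell $|q|=k$, where the
potential jumps. This is assumed in \cite{C11} and inferred from the perturbation
series in \cite{PR12}. The point is delicate, because a sharply cut potential
decays like $r^{-(d+1)/2}$ and is not integrable. In the two-phase region opinions
differ. Saddle point calculations \cite{RW,ABP} suggest that a modulated
condensate forms and adds a tree-level term to the flow. Yet closures
of~\eqref{HRT} yield the Maxwell construction without such a term \cite{PPR}.
Pangon \textit{et al.} \cite{QC} left open the question whether the logarithm, by
becoming nearly singular, can take the place of the saddle point.

In the present paper I prove two complementary results. Let $\chi$ be the largest
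susceptibility of the reference fluid. Theorem~\ref{thm1} states that the HRT
equation holds in the thermodynamic limit, at all densities, as long as
$\chi\wt w<1$ on the modes already switched on. Theorem~\ref{thm2} states that it
can fail as soon as this condition does. In the counterexample the exact
logarithmic term is too small, by a factor which diverges with the range of the
potential, to replace the saddle point. So the equation is not an identity, and
the constant $1$ is optimal.

There are two restrictions. The reference functional is taken to be local, which
is exact for the lattice gas but is an approximation for hard spheres in the
continuum. Also, Theorem~\ref{thm1} allows cut-off surfaces of any shape, whereas
Theorem~\ref{thm2} uses cylinders.

Section~\ref{model} defines the fluids. Section~\ref{CO} introduces the cut-off
and constructs the direct correlation function in infinite volume. The two
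theorems are proved in section~\ref{Flow} and discussed in section~\ref{conclu}.
Two appendices supply the inequalities needed for the counterexample.

\section{The model\label{model}}
\subsection{Grand-canonical representation}

Space is either $\mathbb Z^d$ or $\mathbb R^d$; in the first case integrals over
$x$ stand for sums. The fluid occupies the periodic box $\Omega=[-L/2,L/2)^d$ of
volume $V=L^d$. Let $Q$ be the Brillouin zone of the lattice or, in the continuum,
the ball $|q|\le\Lambda$, and let $\int_q=\int_Q d^dq/(2\pi)^d$. I call
\emph{propagator} a kernel $u(x)=V^{-1}\sum_q\wt u(q)e^{iqx}$, summed over the
wave vectors of the box, where $\wt u$ is even, non-negative, bounded and zero
outside $Q$. The potential $w=-\beta v$ is a propagator with $\wt w$ continuous on
$Q$. Dots denote integrations over $\Omega$.

For the lattice gas with interaction $u$ and local chemical potential $\nu(x)$,
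the grand partition function is
\begin{equation}\label{LG}
e^{W_u[\nu]}=\sum_{n_x\in\{0,1\}}
\exp\bigl(\tfrac12\,n\cdot u\cdot n+\nu\cdot n\bigr).
\end{equation}
The self-energy is left in the exponent, where it only shifts $\nu$ by $u(0)/2$.

\subsection{Field theoretical representation}

Let $\E_u$ be the average over a centred Gaussian field $\varphi$ of covariance
$u$. This field has finitely many modes. A Hubbard--Stratonovich transform
turns~\eqref{LG} into
\begin{equation}\label{KSSHE}
e^{W_u[\nu]}=\E_u\exp\int_\Omega dx\,P\bigl(\nu(x)+\varphi(x)\bigr),
\end{equation}
with $P(\nu)=\ln(1+e^\nu)$. I take~\eqref{KSSHE} as the definition of the model,
on the lattice or in the continuum, for any reference pressure $P$ of class $C^2$
such that
\begin{equation}\label{hyp}
P''>0,\qquad \chi=\sup P''<\infty,\qquad P'(-\infty)=0,\qquad
P'(+\infty)=\rho_m<\infty .
\end{equation}
Its Legendre transform is denoted by $\fr$, so that $\inf\fr''=1/\chi$. The
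lattice gas has $\chi=1/4$ and $\rho_m=1$. In the continuum one may take the
Carnahan--Starling pressure; then~\eqref{KSSHE} is the field theory of \cite{C11}
with the hard sphere functional replaced by its local density approximation.

Let $\langle\,\cdot\,\rangle$ be the average with the normalized weight
of~\eqref{KSSHE}. The first two functional derivatives of $W_u$ are
\begin{equation}\label{W2}
W^{(1)}(x)=\langle P'_x\rangle,\qquad
W^{(2)}(x,y)=\langle P''_x\rangle\,\delta(x-y)
+\langle P'_xP'_y\rangle-\langle P'_x\rangle\langle P'_y\rangle ,
\end{equation}
where $P'_x=P'(\nu(x)+\varphi(x))$, and likewise for $P''_x$. For uniform $\nu$,
let $\rho=W^{(1)}$, and let $S_u(q)$ be the Fourier transform of $W^{(2)}$, that
is, $\rho$ times the structure factor. By~\eqref{W2},
$S_u(q)\ge\langle P''_0\rangle>0$. Since $P$ is Lipschitz, $W_u/V-P(\nu)$ is
bounded in $\nu$. Hence $\nu\mapsto\rho$ is an increasing bijection onto
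$(0,\rho_m)$. At a given density I define
\begin{equation}\label{PhiPi}
\Phi_u=\sup_\nu\Bigl(\nu\rho-\frac{W_u(\nu)}V\Bigr)+\frac12\wt u(0)\rho^2,
\qquad
\frac1{\Pi_u(q)}=\frac1{S_u(q)}+\wt u(q).
\end{equation}

\section{Coarse graining\label{CO}}
\subsection{The k-system}

Let $\kappa\ge0$ be an even continuous function on $Q$ whose level sets have zero
measure. The usual choice is $\kappa(q)=|q|$. The k-system has the propagator
\begin{equation}
\wt w_k(q)=\wt w(q)\,\Theta_\epsilon\bigl(\kappa(q)-k\bigr).
\end{equation}
Here $\Theta_0(s)$ is $1$ for $s>0$ and $0$ otherwise, which gives the sharp
cut-off. For $\epsilon>0$, $\Theta_\epsilon$ is continuous, takes values in
$[0,1]$ and equals $\Theta_0$ outside $[-\epsilon,\epsilon]$. At uniform density,
the modified free energy and direct correlation function of \cite{PR95,C11} are
\begin{equation}\label{fC}
f_k=\Phi_{w_k}-\tfrac12\wt w(0)\rho^2+\tfrac12 w(0)\rho,
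\qquad
\wt{\mathcal C}_k(q)=\wt w(q)-\frac1{\Pi_{w_k}(q)} .
\end{equation}
For a general $\kappa$ the HRT equation reads, in integrated form,
\begin{equation}\label{HRTint}
f_{k_2}-f_{k_1}=\frac12\int_{k_1<\kappa(q)<k_2}\frac{d^dq}{(2\pi)^d}\,
\ln\Bigl(1-\frac{\wt w(q)}{\wt{\mathcal C}_{\kappa(q)}(q)}\Bigr).
\end{equation}

In the rest of this section I fix $\lambda>0$ with
\begin{equation}\label{theta}
\theta=\lambda\chi<1 ,
\end{equation}
and consider only propagators with $\wt u\le\lambda$. No decay of $u(x)$ is
assumed. The action of~\eqref{KSSHE} is then uniformly convex, a fact used for
other purposes in \cite{BB}.

\subsection{Langevin representation}

The aim is to realize all boxes and all propagators on one probability space. In a
box, the weight of~\eqref{KSSHE} is invariant under the finite-dimensional
diffusion
\[
d\varphi=\bigl[-\varphi+u*P'(\nu+\varphi)\bigr]dt+\sqrt2\,u^{1/2}*dB ,
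\]
where $dB(x,t)$ is a space-time white noise. Two solutions driven by the same
noise approach each other in $L^2(\Omega)$ at the rate $1-\theta$, so there is no
other invariant law. Put
\[
\eta(x,t)=\sqrt2\int_{-\infty}^te^{s-t}dB(x,s),\qquad
(\mathcal TF)(t)=\int_0^\infty ds\,e^{-s}F(t-s).
\]
The stationary solution obeys
\begin{equation}\label{Lang}
\varphi=u^{1/2}*\eta+\mathcal T\,u*P'(\nu+\varphi).
\end{equation}
The right-hand side is a contraction of ratio $\theta$ on time-stationary fields,
for the norm $(\E\int_\Omega|\varphi(x,0)|^2)^{1/2}$, where $\E$ is the average
over the noise. Its fixed point, obtained by iteration, is adapted to the noise.
At each time it therefore has the law of~\eqref{KSSHE}.

Let $\mathcal H$ be the Hilbert space of square integrable functions of the noise
in all space. Let $\mathcal H_L\subset\mathcal H$ consist of those which depend
only on the noise in $\Omega$. Space translations $\tau_x$ act unitarily on
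$\mathcal H$ and, with periodic boundary conditions, on $\mathcal H_L$. So do time
translations, and $\|\mathcal T\|\le1$. I identify a stationary field with its
value at the origin of space-time. Convolution by a kernel $m$ then becomes
$m*F=\int dx\,m(x)\tau_{-x}F$. On $\mathcal H_L$ this operator has norm at most
$\sup|\wt m|$.

In infinite volume, call $G$ \emph{local} if it depends only on the noise in a
bounded cube. If $G$ is local and centred, its spatial covariance has compact
support. The Fourier transform $s_G\ge0$ of this covariance is thus bounded, and
its integral is $\|G\|^2$. Since $\|m*G\|^2$ is the integral of $|\wt m|^2s_G$,
\begin{equation}\label{loc}
\|m*G\|\le\sup|\wt m|\,\|G\|,\qquad \|m*G\|\le c_G\|m\|_2 .
\end{equation}
The second bound holds in large boxes too, with $c_G$ independent of $L$. Local
functions are dense, so $m*F$ is defined for every centred $F\in\mathcal H$
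whenever $\wt m$ is bounded and square integrable.

In a box or in infinite volume I can now set
\begin{equation}
K_qF=\mathcal T\,(e^{-iqx}u)*(F-\E F),\qquad \|K_q\|\le\lambda .
\end{equation}
Take a uniform $\nu$ in a box, and write $h=\nu+\wt u(0)\rho$ and
$\nu+\varphi=h+\phi$. Then~\eqref{Lang} becomes
\begin{equation}\label{fix}
\phi=u^{1/2}*\eta+K_0P'(h+\phi),\qquad \rho=\E P'(h+\phi).
\end{equation}
The first equation is again a contraction of ratio $\theta$. It defines $\phi$,
and hence $\rho$, for every real $h$, in infinite volume as well. I denote by $D$
the operator of multiplication by $P''(h+\phi)$, of norm at most $\chi$.

\subsection{Two lemmas}

The first lemma resums the direct correlation function. It combines the dynamical
form \cite{NS} of the Helffer--Sj\"ostrand covariance formula \cite{HS} with a
projection on the constants. Such projections are used in \cite{BJS} and, in
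homogenization, in \cite{Bourgain}.

\begin{lemma}\label{lem1}
In a box, $S_u(q)\le\chi/(1-\theta)$ and
\begin{equation}\label{series}
\Pi_u(q)=\sum_{j\ge0}\E\bigl[D\,(K_qD)^j\,1\bigr].
\end{equation}
The term of order $j$ is bounded by $\chi\theta^j$.
\end{lemma}

\begin{proof}
Replace $\nu$ by $\nu+s\psi(x)$ in~\eqref{Lang}. Let $y_s$ be the resulting change
of $\nu+\varphi$, divided by $s$. It satisfies
$y_s=\psi+\mathcal T\,u*(D_sy_s)$, where $D_s$ is the mean of $P''$ between the
old and new values of $\nu+\varphi$. Hence $\|y_s\|\le\|\psi\|/(1-\theta)$. As
$s\to0$, $D_s$ tends to $D$ in measure and boundedly, so the Neumann series for
$y_s$ converges term by term. Its limit $y$ obeys
\[
y=\psi+\mathcal T\,u*(Dy),\qquad W^{(2)}\cdot\psi=\E[Dy].
\]
This gives the bound on $S_u$. By linearity we may take $\psi=e^{iqx}$. Uniqueness
then gives $y(x,0)=e^{iqx}\tau_xY$ with $Y\in\mathcal H_L$, and $S_u(q)=\E[DY]$.
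Separating $DY$ into its mean and its centred part, we get
\[
Y=1+\wt u(q)S_u(q)+K_qDY .
\]
Thus $Y=(1+\wt uS_u)(1-K_qD)^{-1}1$. Apply $\E[D\,\cdot\,]$ and divide by
$1+\wt uS_u$.
\end{proof}

In~\eqref{series} the propagator acts only on centred functions. The second lemma
shows that it then loses all memory of individual Fourier components. Consider
boxes of side $L_n\to\infty$ with propagators $u_n$. Extend $\wt u_n$ to a step
function, constant on the cubic cell centred at each wave vector of the box. I
write $u_n\to u$ if these step functions tend to $\wt u$ in $L^1(dq)$. Every
measurable even $\wt u$ on $Q$ with values in $[0,\lambda]$ is such a limit, as
one sees by taking cell averages.

\begin{lemma}\label{lem2}
Let $u_n\to u$, and let $q_n\to q$, where $q_n$ is a wave vector of the $n$-th
box. Then $u_n^{1/2}*\eta\to u^{1/2}*\eta$ in $\mathcal H$. Moreover, if
$F_n\in\mathcal H_{L_n}$ and $F_n\to F$, then $K^{(n)}_{q_n}F_n\to K_qF$.
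\end{lemma}

\begin{proof}
The step functions $\wt u_n$ and $\wt u_n^{1/2}$ converge in $L^2(dq)$, and their
supports lie in a fixed bounded set. So the kernels $m_n=e^{-iq_nx}u_n$ and
$u_n^{1/2}$, extended by zero outside the box, converge pointwise. Their $L^2$
norms converge by Parseval's identity. They therefore converge in $L^2(dx)$, to
$m=e^{-iqx}u$ and $u^{1/2}$. This proves the first claim.

For the second we may assume that $F_n$ is centred. Convolutions by $m_n$ and $m$
have norm at most $\lambda$, so by density it suffices to treat $F_n=F=G$, with
$G$ local and centred. Split the kernels at $|x|=r$. For $|x|\le r$ and large $n$,
the periodic and ordinary translates of $G$ coincide. The second bound
in~\eqref{loc} then gives
\[
\limsup_n\|m_n*G-m*G\|\le2c_G\,\|m\,\mathbf 1_{|x|>r}\|_2 .
\]
Let $r\to\infty$ and apply $\mathcal T$.
\end{proof}

\subsection{The direct correlation function in infinite volume}

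\begin{proposition}\label{prop}
Let $u_n\to u$, $q_n\to q$ in $Q$, and $\rho_n\to\rho\in(0,\rho_m)$. Then
$\Pi_{u_n}(q_n;\rho_n)$ converges to the infinite volume series~\eqref{series},
denoted by $\Pi_u(q;\rho)$. This limit is jointly continuous in $\wt u\in L^1$,
$q$ and $\rho$, and
\begin{equation}\label{Pibound}
0<\Pi_u(q;\rho)\le\chi .
\end{equation}
\end{proposition}

\begin{proof}
First use $h$ as the parameter, and let $h_n\to h$. By Lemma~\ref{lem2}, each
iterate of the contraction~\eqref{fix} converges in $\mathcal H$. The ratio
$\theta$ is uniform, so $\phi_n\to\phi$ and the densities converge. Next
$P''(h_n+\phi_n)$ converges in probability and boundedly, so $D_nF_n\to DF$
whenever $F_n\to F$. By Lemma~\ref{lem2} again, each term of~\eqref{series}
converges, and by Lemma~\ref{lem1} so does the sum. In a box
$S_u\ge\E[D1]$, whence $\Pi_u\ge\E[D1]/(1+\theta)$. The limit is thus positive.

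In a box $d\rho/dh=\Pi_u(0)$. Integrate this identity and pass to the limit by
dominated convergence. It follows that in infinite volume $\rho(h)$ is continuous
and strictly increasing. By~\eqref{fix}, $\|\phi\|$ is bounded uniformly in $h$,
so the range of $\rho(h)$ is $(0,\rho_m)$. The inverse functions therefore
converge, and $\rho_n\to\rho$ implies $h_n\to h(\rho)$. This proves the first
claim.

Given a convergent sequence of infinite volume data, replace its $n$-th member by
the data of a box of side at least $n$, chosen so that both the data and $\Pi$
change by less than $1/n$. The first claim then gives the joint continuity.

Finally, setting $\wt u_n(\pm q_n)=\lambda$ does not change the $L^1$ limit. After
this change, Lemma~\ref{lem1} gives
$1/\Pi_{u_n}(q_n)\ge(1-\theta)/\chi+\lambda=1/\chi$.
\end{proof}

Note that $\Pi_u$ is continuous in $q$ even when $\wt u$ is discontinuous
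everywhere.

\section{RG flow equations\label{Flow}}
\subsection{RG flow in a box}

Let $u_t=(1-t)u_0+tu_1$. Differentiating the Gaussian average~\eqref{KSSHE} gives
the flow of \cite{C11},
\[
\partial_tW_{u_t}=\frac12\int_\Omega dx\,dy\;\partial_tu_t(x-y)
\bigl[W^{(2)}(x,y)+W^{(1)}(x)W^{(1)}(y)\bigr].
\]
At fixed density the Legendre transform reverses the sign, and the term
$\wt u(0)\rho^2/2$ in~\eqref{PhiPi} cancels the disconnected part. Therefore
\begin{equation}\label{box}
\Phi_{u_0}-\Phi_{u_1}=\frac12\int_0^1dt\;\frac1V\sum_q
\bigl(\wt u_1(q)-\wt u_0(q)\bigr)\,S_{u_t}(q).
\end{equation}
This identity holds at all temperatures. What is at stake is the passage
from~\eqref{box} to~\eqref{HRTint}.

\subsection{RG flow above the mean-field threshold}

\begin{theorem}\label{thm1}
Let $k_0\ge0$ be such that
\begin{equation}\label{cond}
\chi\,\max_{\kappa(q)\ge k_0}\wt w(q)<1 .
\end{equation}
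For $k\ge k_0$, $q\in Q$ and $0<\rho<\rho_m$, the functions $f_k$ and
$\wt{\mathcal C}_k(q)$ converge as $L\to\infty$ and $\epsilon\to0$, whatever the
relative speed of the two limits. The limits do not depend on the shape of
$\Theta_\epsilon$, and they are jointly continuous in $(k,q,\rho)$. They
satisfy~\eqref{HRTint} for all $k_0\le k_1<k_2$.
\end{theorem}

\begin{proof}
By compactness there is $\lambda<1/\chi$ such that $\wt w_k\le\lambda$ for all
$k\ge k_0$ and all small $\epsilon$. The level sets of $\kappa$ have zero measure.
Hence the propagators of the boxes converge, in the sense of section~\ref{CO}, to
the sharp propagator $w_k$, and $\wt w_k$ is a continuous function of $k$ in
$L^1$. The claims about $\wt{\mathcal C}_k$ now follow from~\eqref{fC} and
Proposition~\ref{prop}.

In~\eqref{box} we have $S_u=\Pi_u/(1-\wt u\Pi_u)\le\chi/(1-\theta)$.
Proposition~\ref{prop} and dominated convergence give, along any convergent
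sequences of propagators,
\begin{equation}\label{inf}
\Phi_{u_0}-\Phi_{u_1}\;\longrightarrow\;\frac12\int_0^1dt\int_q
\frac{(\wt u_1-\wt u_0)\,\Pi_{u_t}}{1-\wt u_t\,\Pi_{u_t}} .
\end{equation}
By~\eqref{Pibound} the denominator is at least $1-\theta$. Taking $u_0=0$, for
which $\Phi_0=\fr$, shows that $f_k$ converges and that its limit is continuous.

Now divide $[k_1,k_2]$ into intervals $[k,k+\delta]$. On each of them
apply~\eqref{inf} with $u_0=w_{k+\delta}$ and $u_1=w_k$. The integrand vanishes
outside the shell $k<\kappa(q)\le k+\delta$, and inside it $\wt u_t=t\wt w$. The
propagators $(1-t)w_{k'}+tw_k$, with $k,k'\in[k_1,k_2]$ and $t\in[0,1]$, form a
compact subset of $L^1$. On this set $\Pi$ is uniformly continuous. Thus
\[
\Pi_{u_t}(q)=\Pi_{w_{\kappa(q)}}(q)+o(1)\qquad(\delta\to0),
\]
uniformly in $t$, in the shell, and in $q$ within the shell. Summing over the
shells and letting $\delta\to0$, we may replace $\Pi_{u_t}$ by
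$\Pi=\Pi_{w_{\kappa(q)}}(q)$. The remaining integral is
\[
\int_0^1dt\,\frac{\wt w\,\Pi}{1-t\wt w\,\Pi}=-\ln(1-\wt w\,\Pi)
=\ln\Bigl(1-\frac{\wt w}{\wt{\mathcal C}_{\kappa(q)}}\Bigr).\qedhere
\]
\end{proof}

I add three remarks.
\begin{enumerate}
\item[(i)] In the continuum, take $\kappa=|q|$ and $\wt w$ isotropic. The law of
the noise is rotation invariant, so $\wt{\mathcal C}_k(q)$ depends only on $|q|$.
Then $f_k$ is continuously differentiable on $[k_0,\Lambda]$ and
obeys~\eqref{HRT}.
\item[(ii)] Suppose that $\wt w$ is largest at $q=0$. Then~\eqref{cond} with
$k_0=0$ says that the temperature is above the critical temperature of the
mean-field free energy
\begin{equation}\label{g}
g(\rho)=\fr(\rho)-\tfrac12\wt w(0)\rho^2 .
\end{equation}
The whole flow is then covered. At lower temperatures the theorem applies until
the first mode with $\chi\wt w=1$ is reached.
\item[(iii)] For the lattice gas the restriction to attractive potentials made in
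\cite{C11} can be dropped. Since $n_x^2=n_x$, adding a constant $c$ to $\wt u$
in~\eqref{LG} only shifts $\nu$. At fixed density $S_u$ is unchanged, $1/\Pi_u$
increases by $c$, and $\Phi_u$ decreases by $c\rho(1-\rho)/2$. So
Proposition~\ref{prop} extends to $-c\le\wt u\le\lambda-c$, where
$0\le c\le\lambda<4$, with $1/\Pi_u\ge4-c$. The proof above then applies whenever
$0$ and the values of $\wt w$ on $\{\kappa\ge k_0\}$ lie in an interval of length
less than $4$.
\end{enumerate}

\subsection{RG flow below the mean-field threshold}

I now work on $\mathbb Z^d$, $d\ge2$, with any $P$ satisfying~\eqref{hyp} and a
sharp cut-off. Put $\hat q_i=2\sin(q_i/2)$ and
\begin{equation}\label{Yuk}
\kappa(q)^2=\sum_{i<d}\hat q_i^{\,2},\qquad
\wt w(q)=\frac{\alpha\gamma^2}{\gamma^2+\kappa(q)^2+\hat q_d^{\,2}} .
\end{equation}
This is the lattice Yukawa potential of range $1/\gamma$, and $\alpha=\wt w(0)$ is
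proportional to the inverse temperature. The cut-off surfaces are cylinders. When
$\alpha\chi>1$, Theorem~\ref{thm1} applies for
$k>k_*=\gamma\sqrt{\alpha\chi-1}$.

For $\kappa(q)>k$ we have $\wt{\mathcal C}_k=-1/S_{w_k}$. The following bound is
proved in appendix~\ref{appA}.

\begin{lemma}\label{lem3}
For the model~\eqref{Yuk}, in any box, at any density, and for $\kappa(q)>k$ and
$q_d\ne0$,
\begin{equation}\label{IR}
1-\frac{\wt w(q)}{\wt{\mathcal C}_k(q)}=1+\wt w(q)S_{w_k}(q)
\le1+\frac{\gamma^2+\kappa(q)^2}{\hat q_d^{\,2}} .
\end{equation}
\end{lemma}

Below $k_*$ I do not assume that any limit exists. Let $I(q)$ be the upper limit
of $\ln(1-\wt w(q')/\wt{\mathcal C}_{k'}(q'))$ as $L\to\infty$, $q'\to q$ and
$k'\to\kappa(q)$, with $\kappa(q')>k'$. If $\wt{\mathcal C}_k$ has a thermodynamic
limit which is continuous at the shell, as~\eqref{HRTint} presupposes, then the
integrand of~\eqref{HRTint} is at most $I(q)$.

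Consider trigonometric polynomials $R(s)=\sum_jR_je^{ijs}$ with values in
$(0,\rho_m)$ and mean $R_0=\rho$. With a bar for the average over $s$, put
\begin{equation}\label{Delta}
\Delta_a(\rho)=\sup_R\Bigl\{\fr(\rho)-\overline{\fr(R)}
+\frac\alpha2\sum_{j\ne0}\frac{|R_j|^2}{1+a^2j^2}\Bigr\}.
\end{equation}
Taking $R=\rho+\varepsilon\cos s$ with small $\varepsilon$ shows that
$\Delta_a(\rho)>0$ if $\fr''(\rho)<\alpha/(1+a^2)$. This happens on an open set of
densities as soon as $a^2<\alpha\chi-1$. As $a\to0$, $\Delta_a(\rho)$ increases to
$\sup_R\{g(\rho)-\overline{g(R)}\}$. Approximating two-valued functions by their
Fej\'er means, one sees that this is the gap between $g$ and its convex envelope.

\begin{theorem}\label{thm2}
Consider the model~\eqref{Yuk} at a density $0<\rho<\rho_m$.
\begin{enumerate}
\item[(a)] For all $\alpha$, $\gamma$ and $0\le k_1<k_2$,
\[
\frac12\int_{k_1<\kappa(q)<k_2}\frac{d^dq}{(2\pi)^d}\,I(q)
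\le\frac12\Bigl(\frac{k_2}2\Bigr)^{d-1}\sqrt{\gamma^2+k_2^2}\,.
\]
\item[(b)] Let $0<a<b$ and $b^2\ge\alpha\chi-1>0$. As $\gamma\to0$ and
$\gamma L\to\infty$,
\[
\liminf\,(f_{b\gamma}-f_{a\gamma})\ge\Delta_a(\rho).
\]
\item[(c)] For the lattice gas, and any $\gamma$ and $k_2>0$, there are
$k_1\in(0,k_2)$ and $c>0$ such that, for all $\alpha$,
\[
\liminf_{L\to\infty}\,(f_{k_2}-f_{k_1})\ge c\,\alpha-\sqrt\alpha-\ln2 .
\]
\end{enumerate}
Consequently~\eqref{HRTint} is false on $[a\gamma,b\gamma]$, for small $\gamma$,
whenever $\Delta_a(\rho)>0$: its right-hand side is $O(\gamma^d)$, while its
left-hand side exceeds $\Delta_a(\rho)/2$. For the lattice gas it is also false at
any range and any density once the temperature is low enough.
\end{theorem}

\begin{proof}
(a) Use Lemma~\ref{lem3} and the elementary integral
\[
\int_{-\pi}^\pi\frac{dq_d}{2\pi}\,\ln\Bigl(1+\frac{M^2}{\hat q_d^{\,2}}\Bigr)
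=2\,\mathrm{arsinh}\frac M2\le M ,
\]
with $M^2=\gamma^2+k_2^2$. On the domain of integration $|q_i|\le\pi k_2/2$ for
$i<d$, so the other components contribute at most $(k_2/2)^{d-1}$.

(b) For $k>0$ we have $\wt w_k(0)=0$. Appendix~\ref{appB} then gives
\begin{equation}\label{sand}
\Phi^{\MF}_{w_k}-\rho_m\sqrt{w(0)}\;\le\;\Phi_{w_k}\;\le\;\Phi^{\MF}_{w_k},
\end{equation}
where $\Phi^{\MF}_u$ is the convex envelope, in $\rho$, of the infimum of
\begin{equation}\label{F}
\mathcal F_u[r]=\frac1V\Bigl(\int_\Omega\fr(r)-\frac12\,r\cdot u\cdot r\Bigr)
\end{equation}
over the profiles $r(x)$ of mean $\rho$.

At $k=b\gamma$ we have $\wt w_k\le\alpha/(1+b^2)\le1/\chi$. The
functional~\eqref{F} is thus convex. Being translation invariant, it is minimized
by the uniform profile, and $\Phi^{\MF}_{w_k}=\fr$. Moreover $w(0)\to0$, because
$\wt w$ is bounded and tends to zero uniformly away from the origin. Hence
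$\liminf\Phi_{w_{b\gamma}}\ge\fr(\rho)$.

At $k=a\gamma$, fix $R$ and try the lamellar profile $r(x)=R(px_1)$. Here $p$ is
the smallest positive multiple of $2\pi/L$ with $2\sin(p/2)>k$, so that
$p/\gamma\to a$. For small $p$ the harmonics $jp$ present in $R$ lie in
$(-\pi,\pi)$, and all those with $j\ne0$ are retained by the cut-off. The profile
has mean $\rho$, and
\begin{equation}\label{trial}
\Phi_{w_k}\le\frac1V\sum_x\fr\bigl(R(px_1)\bigr)
-\frac12\sum_{j\ne0}|R_j|^2\,\wt w(jp,0,\dots,0).
\end{equation}
The first term is a Riemann sum of mesh at most $p$ for $\overline{\fr(R)}$. In
the second, $\wt w$ tends to $\alpha/(1+a^2j^2)$. Subtract~\eqref{trial} from the
previous bound and optimize over $R$.

(c) Here $-\ln2\le\fr\le0$, $\rho_m=1$ and $w(0)\le\alpha$. Also
$\wt w_{k_2}\le\alpha\mu$, with $\mu=\gamma^2/(\gamma^2+k_2^2)<1$. A profile of
mean $\rho$ has variance at most $\rho(1-\rho)$, so
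$\mathcal F_{w_{k_2}}\ge-\ln2-\alpha\mu\rho(1-\rho)/2$. This bound is convex in
$\rho$, and~\eqref{sand} gives
\[
\Phi_{w_{k_2}}\ge-\ln2-\sqrt\alpha-\tfrac12\alpha\mu\rho(1-\rho).
\]
Choose $R$ and $c>0$ such that the variance of $R$ exceeds $\mu\rho(1-\rho)+2c$.
For $k_1$ small enough, independently of $\alpha$, and for large $L$,
equation~\eqref{trial} at $k=k_1$ gives
$\Phi_{w_{k_1}}\le-\alpha\mu\rho(1-\rho)/2-c\alpha$. The claim follows by
subtraction.
\end{proof}

Part (b) allows $a\gamma$ and $b\gamma$ to be arbitrarily close to $k_*$, and
$\alpha\chi$ to be arbitrarily close to $1$. Condition~\eqref{cond} is therefore
optimal both in scale and in temperature. Equation~\eqref{sand} also identifies
what is missing: up to an error $\rho_m\sqrt{w(0)}$, the true increment of $f_k$
is that of $\Phi^{\MF}_{w_k}$. This is a tree-level term of the kind anticipated
in \cite{ABP}.

It is immaterial that $\kappa$ vanishes on a line. The function
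$\max(\kappa,k_1|\hat q_d|/4)$ vanishes only at $q=0$ and defines the same
k-systems for $k\ge k_1$.

Nor is the failure due to the locality of the reference. Replace each layer
$x_d=\mathrm{const}$ by a true fluid of hard spheres of diameter $\sigma$ in a
periodic cube of $\mathbb R^{d-1}$. Let $\kappa$ be the modulus of the wave vector
in the layer, and multiply $\wt w$ by an ultra-violet cut-off $C(\kappa)$,
positive for $\kappa<\Lambda$ and zero beyond. Lemma~\ref{lem3} still holds (see
appendix~\ref{appA}), so the right-hand side of~\eqref{HRTint} on $[k_1,\Lambda]$
is bounded independently of $\alpha$. Take $\rho=\ell^{1-d}$, with $\ell>\sigma$
and $k_1<2\pi/\ell<\Lambda$, and let the side of the layers be a multiple of
$\ell$. As a trial state, put one sphere uniformly in each cube of side
$\ell-\sigma$ centred on a cubic lattice of spacing $\ell$. This state has a
finite entropy per particle and a non-zero Fourier component at $2\pi/\ell$. The
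Gibbs inequality gives $f_\Lambda-f_{k_1}\ge c_1\alpha-c_2$ with $c_1>0$,
and~\eqref{HRTint} fails again for large $\alpha$.

\section{Conclusion\label{conclu}}

The passage from the smooth flow of \cite{C11} to the sharp HRT equation can be
justified, but only under a condition. When $\chi\wt w<1$ on the retained modes,
the series~\eqref{series} makes the modified direct correlation function
insensitive to the opening of a thin shell. The thermodynamic and sharp cut-off
limits then commute, and the logarithmic formula is exact.

Beyond this threshold the equation can be wrong at leading order, even when it is
supplied with the exact correlation function. Within the local potential
approximation it is known that the approach to convexity depends on how singular
the loop integral is \cite{TW}. Theorem~\ref{thm2} involves no approximation. It
shows that in the model~\eqref{Yuk} the loop term cannot imitate the condensate,
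so that a closure which reproduced the correct flow there would have to violate
the exact bound~\eqref{IR}.

Some questions remain open. Theorem~\ref{thm1} does not cover the exact hard
sphere functional, whose susceptibility is not expected to be bounded in all
external fields because of freezing. It does not reach the true critical point
either. Below the threshold I have not settled the case of an isotropic cut-off,
$\kappa^2=\sum_{i\le d}\hat q_i^{\,2}$. The proof of Theorem~\ref{thm2}(b) applies
to it unchanged, and the modes concerned have a measure $O(\gamma^d)$. The HRT
equation can therefore survive only if $S_{w_k}$ reaches values of order
$\exp(c\gamma^{-d})$ on the shells. By~\eqref{W2},
$S_{w_k}\le\chi+\rho_m^2V$, so this is impossible in a box with
$\ln V\ll\gamma^{-d}$. I cannot exclude it in infinite volume.

\appendix
\section{The infra-red bound at scale $k$\label{appA}}

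I prove Lemma~\ref{lem3} by the Gaussian domination method of Fr\"ohlich, Simon
and Spencer \cite{FSS}. The method applies because a cylindrical cut-off leaves
the action of nearest neighbour type in the direction $x_d$.

Let $\mathcal E$ be the Euclidean space of real functions on one layer whose
Fourier components vanish for $\kappa\le k$. The field of the k-system is a ring
of vectors $\varphi_z\in\mathcal E$, where $z=x_d$ is taken modulo $L$. With
$J=1/(\alpha\gamma^2)$, its weight is the integrand, at $\xi=0$, of
\[
Z(\xi)=\int\prod_zd\varphi_z\,\exp\Bigl(-\frac J2
\|\varphi_{z+1}-\varphi_z-\xi_z\|^2-U(\varphi_z)\Bigr),\qquad \xi_z\in\mathcal E .
\]
Here $U(\varphi_z)=\frac J2\,\varphi_z\cdot(\gamma^2+\kappa^2)\cdot\varphi_z
-\sum P(\nu+\varphi_z)$, the sum running over the sites of the layer. The function
$e^{-U}$ is bounded and integrable.

On $L^2(\mathcal E)$, let $\Gamma$ be the convolution by $e^{-J\|\cdot\|^2/2}$.
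It is a positive operator and commutes with the unitary translations $T_{\xi_z}$.
The operator $A=\Gamma^{1/2}e^{-U}\Gamma^{1/2}$ is positive and of trace class.
H\"older's inequality for traces gives
\[
Z(\xi)=\mathrm{Tr}\prod_z\bigl(A\,T_{\xi_z}\bigr)\le\mathrm{Tr}\,A^L=Z(0).
\]
Expanding $Z(\xi)+Z(-\xi)$ to second order, we find
\[
J\,\Bigl\langle\Bigl(\sum_z\xi_z\cdot(\varphi_{z+1}-\varphi_z)\Bigr)^2\Bigr\rangle
\le\sum_z\|\xi_z\|^2 .
\]
Take for $\xi$ the cosine and sine waves of wave vector $q$, with $\kappa(q)>k$,
and add the two inequalities. The result is
\begin{equation}\label{GD}
J\,\hat q_d^{\,2}\,\langle|\wt\varphi_q|^2\rangle\le V,\qquad
\wt\varphi_q=\sum_xe^{-iqx}\varphi(x).
\end{equation}
On the other hand, a shift of the Gaussian field in~\eqref{KSSHE} gives
\[
\langle e^{\psi\cdot\varphi}\rangle
=\exp\bigl(\tfrac12\,\psi\cdot w_k\cdot\psi
+W_{w_k}[\nu+w_k*\psi]-W_{w_k}[\nu]\bigr).
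\]
Hence $\langle|\wt\varphi_q|^2\rangle=V\wt w\,(1+\wt wS_{w_k})$ for
$\kappa(q)>k$. With~\eqref{GD} and~\eqref{Yuk} this is~\eqref{IR}.

For layers of hard spheres, restrict $\mathcal E$ to $k<\kappa<\Lambda$ and give
it the scalar product $\varphi\cdot C^{-1}\cdot\varphi'$. Replace $\sum P$ by the
hard sphere functional of the layer, which grows at most linearly. The left-hand
side of~\eqref{GD} acquires a factor $1/C$ and $\wt w$ a factor $C$,
so~\eqref{IR} is unchanged.

\section{Two-sided mean-field bounds at scale $k$\label{appB}}

Let $u$ be any propagator. With $\mathcal F_u$ as in~\eqref{F}, put
$W^{\MF}_u(\nu)=\sup_r\{\nu\int_\Omega r-V\mathcal F_u[r]\}$, where the profiles
take their values in $(0,\rho_m)$. I show that
\begin{equation}\label{WMF}
W^{\MF}_u\le W_u\le W^{\MF}_u+V\rho_m\sqrt{u(0)} .
\end{equation}
The first inequality is that of \cite[appendix B]{C11}. The second is a simple
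estimate in the spirit of \cite{GP,Eldan}.

For every profile, $P(\nu+\varphi)\ge(\nu+\varphi)r-\fr(r)$. Inserting this
in~\eqref{KSSHE} and taking the Gaussian average gives the first inequality.
Equality holds for $r=P'(\nu+\varphi)$. For this $r$ and any $\delta>0$ we also
have
\[
\varphi\cdot r\le\tfrac12\,r\cdot(u+\delta)\cdot r
+\tfrac12\,\varphi\cdot(u+\delta)^{-1}\cdot\varphi .
\]
Therefore
\[
\int_\Omega P(\nu+\varphi)\le W^{\MF}_u+\tfrac12\delta\rho_m^2V
+\tfrac12\,\varphi\cdot(u+\delta)^{-1}\cdot\varphi .
\]
The exponential of the last term has the Gaussian average
\[
\prod_q\Bigl(1+\frac{\wt u(q)}\delta\Bigr)^{1/2}\le e^{Vu(0)/2\delta}.
\]
The choice $\delta=\sqrt{u(0)}/\rho_m$ gives the second inequality.

The Legendre transform of $W^{\MF}_u/V$ is $\Phi^{\MF}_u$. If $\wt u(0)=0$, that
of $W_u/V$ is $\Phi_u$. Since $w_k(0)\le w(0)$, the bounds~\eqref{WMF}
imply~\eqref{sand}.

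\begin{thebibliography}{99}
\bibitem{PR84} A. Parola and L. Reatto, Phys. Rev. Lett. \textbf{53}, 2417 (1984).
\bibitem{PR95} A. Parola and L. Reatto, Adv. Phys. \textbf{44}, 211 (1995).
\bibitem{Wilson} K. G. Wilson and J. Kogut, Phys. Rep. \textbf{12}, 75 (1974).
\bibitem{PR12} A. Parola and L. Reatto, \textit{Recent developments of the
Hierarchical Reference Theory of Fluids and its relation to the Renormalization
Group}, arXiv:1202.1981.
\bibitem{WH} F. J. Wegner and A. Houghton, Phys. Rev. A \textbf{8}, 401 (1973).
\bibitem{Wett} C. Wetterich, Phys. Lett. B \textbf{301}, 90 (1993).
\bibitem{Morris} T. R. Morris, Int. J. Mod. Phys. A \textbf{9}, 2411 (1994).
\bibitem{C06} J.-M. Caillol, Mol. Phys. \textbf{104}, 1931 (2006).
\bibitem{C11} J.-M. Caillol, \textit{Link between New Versions of the Hierarchical
Reference Theory of Liquids and of the Non Perturbative Renormalization Group in
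Statistical Field Theory}, arXiv:1106.5429.
\bibitem{Yokota} T. Yokota, J. Haruyama and O. Sugino,
\textit{Functional-renormalization-group approach to classical liquids with
short-range repulsion}, arXiv:2103.11375.
\bibitem{Ziebell} J. Ziebell, \textit{A Rigorous Derivation of the Functional
Renormalisation Group Equation}, arXiv:2106.09466.
\bibitem{BBD} R. Bauerschmidt, T. Bodineau and B. Dagallier, Probab. Surveys
\textbf{21}, 200 (2024).
\bibitem{RW} A. Ringwald and C. Wetterich, Nucl. Phys. B \textbf{334}, 506 (1990).
\bibitem{ABP} J. Alexandre, V. Branchina and J. Polonyi, \textit{Instability
Induced Renormalization}, arXiv:cond-mat/9803007.
\bibitem{PPR} A. Parola, D. Pini and L. Reatto, Phys. Rev. E \textbf{48}, 3321
(1993).
\bibitem{QC} V. Pangon, S. Nagy, J. Polonyi and K. Sailer, \textit{Quantum
censorship in two dimensions}, arXiv:0907.0496.
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. \textbf{276}, 2582
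(2019).
\bibitem{NS} A. Naddaf and T. Spencer, Commun. Math. Phys. \textbf{183}, 55 (1997).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. \textbf{74}, 349 (1994).
\bibitem{BJS} V. Bach, T. Jecko and J. Sj\"ostrand, Ann. Henri Poincar\'e
\textbf{1}, 59 (2000).
\bibitem{Bourgain} J. Bourgain, J. Stat. Phys. \textbf{172}, 314 (2018).
\bibitem{TW} N. Tetradis and C. Wetterich, Nucl. Phys. B \textbf{383}, 197 (1992).
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys.
\textbf{50}, 79 (1976).
\bibitem{GP} D. J. Gates and O. Penrose, Commun. Math. Phys. \textbf{15}, 255
(1969).
\bibitem{Eldan} R. Eldan, Probab. Theory Relat. Fields \textbf{176}, 737 (2020).
\end{thebibliography}
\end{document}
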